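\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\DeclareMathAlphabet{\mathbfit}{OML}{cmm}{b}{it}
\def\I{\mathbfit I}
\def\cx{\mathbfit c}
\def\HH{\mathbf H}
\def\GG{\mathcal G}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\title{\bf Secret sharing on large girth graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The complexity of a graph measures how large the shares must be when a
secret is to be recovered by adjacent vertices and hidden from independent
sets. Csirmaz and Ligeti \cite{cl} defined a family $\GG_d$ of $d$-regular
graphs, and proved that all of its members have complexity $(d+1)/2$ and that
some of them have arbitrarily large girth. We give a short, self-contained
proof of both statements. First, once entropies are conditioned on the
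secret, every edge contributes one unit of mutual information, and the lower
bound becomes a count of edges. Second, a short cycle can always be removed
by switching two edges, without leaving the family. The graphs obtained are
also much smaller: for $d\ge3$ and $g\ge 2d$ we reach girth above $g$ with at
most $25(d-1)^g$ vertices, instead of a tower of exponentials. This answers
the question on their size raised in \cite{cl}.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Motivation and notation}

In {\em secret sharing} each participant receives a share of a secret.
Certain coalitions, called {\em qualified}, must be able to compute the
secret from their shares, and the other coalitions must learn nothing about
it. In a {\em graph based} scheme the participants are the vertices of a
finite simple graph $G=(V,E)$, and a set is qualified when it contains both
ends of an edge. The unqualified sets are therefore the independent sets, the
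empty set included.

\begin{definition}
A {\em perfect scheme} on $G$ consists of jointly distributed finite random
variables, the secret $\xi_s$ with Shannon entropy $\HH(\xi_s)>0$ and the
shares $\xi_v$ for $v\in V$, such that $\xi_X=(\xi_v:v\in X)$ determines
$\xi_s$ when $X$ is qualified, and is independent of $\xi_s$ otherwise.
\end{definition}

\begin{definition}
The {\em complexity}, or information ratio, $\cx(G)$ is the infimum of
$\max_{v\in V}\HH(\xi_v)/\HH(\xi_s)$ over the perfect schemes on $G$.
\end{definition}

We are interested in how large $\cx(G)$ can be when $G$ has bounded degree
and no short cycles.

\subsection{Related works}

The survey \cite{beimel} is a general introduction to the subject. For graphs
of bounded degree the basic upper bound is due to Stinson. We recall his
construction for completeness.

\begin{theorem}[Stinson's bound, \cite{stinson}]\label{thm:stinson}
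If all degrees in $G$ are at most $d$, then $\cx(G)\le(d+1)/2$.
\end{theorem}
\begin{proof}
Assign distinct elements $x_v$ of a finite field to the vertices. Choose the
secret $(s_0,s_1)$ and the masks $r_v$ uniformly and independently from the
field, and put $k_v=s_0+s_1x_v$. The vertex $v$ receives $r_v$, and also
$r_u+k_u$ for each neighbor $u$. Two adjacent vertices $u,v$ can compute
$k_u$ and $k_v$, hence the secret. An independent set sees, for each $u$, at
most one of $r_u$ and $r_u+k_u$, so its view is independent of the secret.
A share has at most $d+1$ field elements, and the secret has two.
\end{proof}

Van Dijk \cite{dijk} found $d$-regular graphs of girth $6$ which approach
this bound, and Blundo et al.\ \cite{bssv} proved that they attain it.
Smaller examples, built from hypercubes and so of girth $4$, are due to
Gyarmati and Ligeti \cite{gl}. Trees, on the other hand, have complexity
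below $2$ \cite{ct}, which suggested that large girth might force bounded
complexity. Csirmaz and Ligeti disproved this using a family $\GG_d$ of
$d$-regular graphs, whose definition we recall in Section \ref{sec:family}.

\begin{theorem}[Csirmaz and Ligeti, \cite{cl}]\label{thm:cl}
Let $d\ge2$. Every graph in $\GG_d$ has complexity exactly $(d+1)/2$, and
$\GG_d$ contains graphs of arbitrarily large girth.
\end{theorem}

This note gives a simpler proof of Theorem \ref{thm:cl}, for the same family
and using no result of \cite{cl}. We know of no earlier simplification.

For the lower bound we keep the outline of \cite{cl}, and our Lemma
\ref{lemma:count} is their main inequality in a different normalization. The
change is that we condition on the secret throughout. This device is
standard, being the usual way to derive strict submodularity. Here it removes
the distinction between qualified and unqualified sets, so that one estimate,
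Lemma \ref{lemma:cut}, does the work of the three lemmas on 1-factors in
\cite{cl}. Their special decomposition of the entropy sum and their separate
treatment of cycles are no longer needed. Lemma \ref{lemma:cut} is a variant
of those lemmas and of the independent sequence argument \cite{bsgv}, and its
hypothesis is close to the notion of a core in \cite{ct}.

The larger saving is in the girth. In \cite{cl} cubic Hamiltonian graphs of
large girth are built by a greedy phase and a repair phase, and are then fed
into an induction through covering maps, at the cost of one exponentiation
for each degree. We replace all of this by an extremal choice and a single
switch of two edges. Exchanging distant edges is a classical technique in the
tradition of Erd\H os and Sachs \cite{es}; see \cite{mww} for switchings that
remove short cycles, and \cite{gs} for switchings inside a matching. The
point here is that such a switch never leads out of $\GG_d$.

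\subsection{Organization}

Section \ref{sec:method} recalls the entropy method, and Section
\ref{sec:lemmas} proves the two inequalities we need. The first half of
Theorem \ref{thm:cl} is proved in Section \ref{sec:family}. The second half
is proved in Section \ref{sec:girth}, which uses no entropy. Section
\ref{sec:conclusion} contains some closing remarks.

\section{The entropy method}\label{sec:method}

We write $XY$ for $X\cup Y$, and $v$ for $\{v\}$. A real function $f$ on the
subsets of $V$ is a {\em normalized entropy function} on $G$ if
\begin{enumerate}
\item $f(\emptyset)=0$, and $f$ is monotone and submodular;
\item $f(Y)\ge f(X)+1$ whenever $X\subseteq Y$, $X$ is independent and $Y$ is
qualified;
\item $f(XC)+f(YC)\ge f(C)+f(XYC)+1$ whenever $C$ is independent and both
$XC$ and $YC$ are qualified.
\end{enumerate}
Let $q(X)=1$ if $X$ is qualified and $q(X)=0$ otherwise, and put
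$$
   h(X)=f(X)-q(X).
$$
Note that $h(\emptyset)=0$, and that $h(v)=f(v)$ for every vertex $v$.

Given a perfect scheme, take $f(X)=\HH(\xi_X)/\HH(\xi_s)$. Then
$h(X)=\HH(\xi_X\mid\xi_s)/\HH(\xi_s)$. Both entropy and conditional entropy
are monotone and submodular; the former gives property 1, and the latter
gives properties 2 and 3. Hence a lower bound on $\max_v f(v)$ that holds for
all normalized entropy functions is a lower bound on $\cx(G)$.

For any set function $\varphi$ let
$$
  \I_\varphi(X;Y\mid C)=\varphi(XC)+\varphi(YC)-\varphi(C)-\varphi(XYC).
$$
We omit $C$ when it is empty. This expression is symmetric in $X$ and $Y$,
and expanding both sides verifies the {\em chain rule}
$$
  \I_\varphi(X;YY'\mid C)=\I_\varphi(X;Y\mid C)+\I_\varphi(X;Y'\mid YC).
$$

\section{Two general lemmas}\label{sec:lemmas}

In this section $G$ is any graph and $f$ is any normalized entropy function
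on it.

\begin{lemma}\label{lemma:edge}
The function $h$ is monotone, and $\I_h(X;Y\mid C)\ge0$ for all $X$, $Y$,
$C$. If $ab$ is an edge and both $aC$ and $bC$ are independent, then
$\I_h(a;b\mid C)\ge1$.
\end{lemma}
\begin{proof}
Monotonicity follows from properties 1 and 2. We have $\I_h=\I_f-\I_q$, and
$\I_f\ge0$ by property 1. The term $\I_q(X;Y\mid C)$ is positive only when
$C$ is independent and $XC$, $YC$ are qualified. In that case it equals $1$,
while $\I_f(X;Y\mid C)\ge1$ by property 3. Thus $\I_h\ge0$. Under the
assumptions of the last statement $\I_q(a;b\mid C)=-1$, so
$\I_h(a;b\mid C)\ge1$.
\end{proof}

By the chain rule it follows that $\I_h(X;Y\mid C)$ does not decrease when
$X$ or $Y$ is enlarged.

Call a vertex set $X$ {\em tame} if the edges leaving $X$ are pairwise
disjoint, and their endpoints outside $X$ form an independent set. We write
$e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of
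edges between the disjoint sets $X$ and $Y$.

\begin{lemma}\label{lemma:cut}
If $X$ is tame and $Y$ is disjoint from $X$, then $\I_h(X;Y)\ge e(X,Y)$.
\end{lemma}
\begin{proof}
Let $a_1b_1,\dots,a_tb_t$ be the edges between $X$ and $Y$, with $a_i\in X$,
and put $C_i=\{b_1,\dots,b_{i-1}\}$. As $X$ is tame, both $b_iC_i$ and
$a_iC_i$ are independent. The chain rule and Lemma \ref{lemma:edge} give
\[
  \I_h(X;Y)\ge\I_h(X;b_1\dots b_t)=\sum_{i=1}^t\I_h(X;b_i\mid C_i)
     \ge\sum_{i=1}^t\I_h(a_i;b_i\mid C_i)\ge t. \qedhere
\]
\end{proof}

\section{The graph family $\GG_d$}\label{sec:family}

Let $G'$ be a bipartite graph with classes $A$ and $B$ of equal size, and let
$n\ge3$. Take $n$ disjoint copies of $G'$ with vertex sets $V_i=A_i\cup B_i$,
the indices being taken modulo $n$. For each $i$ add a 1-factor, that is, a
perfect matching, between $B_i$ and $A_{i+1}$. The 1-factors are arbitrary.
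We call the result an {\em $n$-ring over $G'$}. It is again bipartite, with
the equal classes $\bigcup A_i$ and $\bigcup B_i$, and every degree has grown
by one.

Let $\GG_1$ consist of the single edge. Let $\GG_2$ consist of the rings over
the single edge; these are the even cycles of length at least $6$. For
$d\ge3$ let $\GG_d$ consist of the $n$-rings with $n\ge5$ over members of
$\GG_{d-1}$. The graphs in $\GG_d$ are $d$-regular, and for $d\ge2$ this is
exactly the family of \cite{cl}.

\begin{claim}\label{claim:tame}
In a ring each $V_i$ is tame, and exactly $|V_i|$ edges leave it.
\end{claim}
\begin{proof}
The edges leaving $V_i$ form a perfect matching between $V_i$ and
$B_{i-1}\cup A_{i+1}$. The latter set is independent: all neighbors of
$B_{i-1}$ lie in $A_{i-1}\cup A_i$, which avoids $A_{i+1}$ as $n\ge3$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\ge2$, and let $f$ be a normalized entropy function on
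$G=(V,E)\in\GG_d$. Then
$$
   \sum_{v\in V}f(v)\ge\frac{d+1}2\,|V|,
$$
and therefore $\cx(G)=(d+1)/2$.
\end{theorem}

The theorem rests on the following count of edges.

\begin{lemma}\label{lemma:count}
Let $d\ge1$, and let $f$ be a normalized entropy function on
$G=(V,E)\in\GG_d$. Then $\sum_{v\in V}h(v)\ge h(V)+e(V)$.
\end{lemma}

For $d\ge2$ each $V_i$ induces a member of $\GG_{d-1}$, and the restriction
of $f$ to the subsets of $V_i$ is a normalized entropy function on that
graph. So the lemma for $d-1$ yields
\begin{equation}\label{eq:copy}
   \sum_{v\in V_i}h(v)\ge h(V_i)+e(V_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower} from Lemma \ref{lemma:count}]
By the monotonicity of $h$, Lemma \ref{lemma:cut} and Claim \ref{claim:tame},
$$
   h(V_i)\ge\I_h(V_i;V\setminus V_i)\ge|V_i|.
$$
Since $e(V_i)=(d-1)|V_i|/2$ and $h(v)=f(v)$, inequality (\ref{eq:copy}) gives
$\sum_{v\in V_i}f(v)\ge(d+1)|V_i|/2$. Summing over $i$ proves the stated
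inequality. Thus $\cx(G)\ge(d+1)/2$, and Theorem \ref{thm:stinson} gives
equality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:count}]
We use induction on $d$. For the single edge $ab$ the statement reads
$\I_h(a;b)\ge1$, which holds by Lemma \ref{lemma:edge}. For $d\ge2$,
telescoping and Lemma \ref{lemma:cut} give
$$
  \sum_{i=1}^n h(V_i)-h(V)=\sum_{i=2}^n\I_h(V_i;V_1\dots V_{i-1})
     \ge\sum_{i=2}^n e(V_i,V_1\dots V_{i-1}).
$$
Add the inequalities (\ref{eq:copy}) for $i=1,\dots,n$, which hold by
induction. The terms $h(V_i)$ cancel, and every edge of $G$ is counted
exactly once.
\end{proof}

\section{Large girth graphs in $\GG_d$}\label{sec:girth}

The 1-factors of a ring can be chosen freely, so we choose the best ones. If
a short cycle remained, we could improve the choice by switching one of its
edges with a distant edge of the same 1-factor.

\begin{lemma}\label{lemma:switch}
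Let $d,g,n\ge3$. Suppose $G'\in\GG_{d-1}$ has girth $>g$ and at least
$4(d-1)^g$ vertices. Then some $n$-ring over $G'$ has girth $>g$.
\end{lemma}
\begin{proof}
Among the $n$-rings over $G'$ choose $G$ with the largest girth $\gamma$ and,
subject to this, with the fewest cycles of length $\gamma$. Suppose
$\gamma\le g$. A cycle of length $\gamma$ cannot stay inside a copy of $G'$,
so it contains an edge $ab$ of one of the added 1-factors. Call this 1-factor
$F$, and let $a\in A_{i+1}$ and $b\in B_i$.

As $G$ is $d$-regular, the number of vertices at distance less than $g$ from
$\{a,b\}$ is at most
$$
   2\bigl(1+(d-1)+\dots+(d-1)^{g-1}\bigr)<2(d-1)^g\le|F|.
$$
Hence $F$ has an edge $a'b'$, with $a'\in A_{i+1}$ and $b'\in B_i$, both ends
of which are at distance at least $g$ from $\{a,b\}$. Replace $ab$ and $a'b'$
by the {\em new edges} $ab'$ and $a'b$. The result $G^*$ is another $n$-ring
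over $G'$.

Let $Z$ be a cycle of $G^*$ containing a new edge. Deleting the new edges
from $Z$ leaves one or two paths of $G$, which use neither $ab$ nor $a'b'$.
If such a path joins $\{a,b\}$ to $\{a',b'\}$, then $Z$ is longer than
$g\ge\gamma$. Otherwise there are two paths, one from $a$ to $b$ and one from
$a'$ to $b'$. The first forms a cycle of $G$ together with $ab$, and the
second does so with $a'b'$. Each therefore has length at least $\gamma-1$,
and $Z$ has length at least $2\gamma$.

So every cycle of $G^*$ of length at most $\gamma$ is a cycle of $G$, and the
cycle of length $\gamma$ through $ab$ has disappeared. This contradicts the
choice of $G$.
\end{proof}

\begin{theorem}\label{thm:girth}
For all $d\ge2$ and $g\ge3$ the family $\GG_d$ contains a graph of girth
$>g$.
\end{theorem}
\begin{proof}
For $d=2$ take a long even cycle. For $d\ge3$ start from the cycle of length
$4(d-1)^g$, and apply Lemma \ref{lemma:switch} with $n=5$ for the degrees
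$3,4,\dots,d$ in turn.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:girth} together prove Theorem
\ref{thm:cl}. For $d\ge3$ the graph just constructed has
$4\cdot5^{d-2}(d-1)^g$ vertices. When $g$ is large, the factor $5^{d-2}$ can
be avoided by letting the graphs grow only as fast as the lemma requires.

\begin{claim}\label{claim:size}
If $d\ge3$ and $g\ge2d$, then $\GG_d$ contains a graph of girth $>g$ with at
most $25(d-1)^g$ vertices.
\end{claim}
\begin{proof}
For $k=2,\dots,d-1$ we find a graph of girth $>g$ in $\GG_k$ whose number of
vertices $N_k$ satisfies $4k^g\le N_k\le5k^g$. For $k=2$ take the cycle of
length $4\cdot2^g$. For $k\ge3$ we have $(k/(k-1))^g\ge(k/(k-1))^{2k}>
\mathrm e^2>5$, so $N_{k-1}<k^g$. Lemma \ref{lemma:switch} with
$n=\lfloor5k^g/N_{k-1}\rfloor\ge5$ then gives a graph with $N_k=nN_{k-1}$ in
the required range. One more application, with $n=5$, gives the graph in
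$\GG_d$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the theorem of Csirmaz and Ligeti from one inequality for
cuts and one switch of edges. The proof of Theorem \ref{thm:lower} needs only
$n\ge3$ in each ring. It also works when the parts of a ring are different
graphs of the same degree and size, themselves built in this way, so it
covers the extension noted at the end of \cite{cl}.

The corollary in \cite{cl} on fractional edge covers by complete multipartite
graphs can be seen directly. In a $d$-regular graph of girth at least $5$
such subgraphs are stars, and a star with $k\le d$ edges has
$k+1\ge k(d+1)/d$ vertices. Covering all $d|V|/2$ edges therefore puts total
weight at least $(d+1)|V|/2$ on the vertices, so some vertex is covered at
least $(d+1)/2$ times.

Csirmaz and Ligeti asked whether $\GG_d$ contains a graph of girth $>g$ with
about $d^g$ vertices. Claim \ref{claim:size} shows that it does when
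$g\ge2d$. Some condition of this kind is needed, as every member of $\GG_d$
has at least $6\cdot5^{d-2}$ vertices. We do not claim that the bound is
optimal: the Moore bound requires only about $(d-1)^{g/2}$ vertices, and we do
not know how closely $\GG_d$ can approach it.

\end{document}
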